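\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\E{\mathsf{E}}
\newcommand\sL{\mathsf{L}}
\def\dashnorm{\,\,\text{\bf--}\kern-.5em\|}

\begin{document}

\title[Solvability in odd mixed-norm Morrey-Sobolev spaces]
{A short proof of Krylov's solvability theorem in odd mixed-norm
Morrey-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.V.~Krylov's theorem on the unique solvability
of nondivergence parabolic equations in mixed-norm Morrey-Sobolev spaces.
The main coefficients are measurable in $t$ with small mean oscillation
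in $x$, and the drift is small in a critical Morrey class. The proof
consists of two pointwise estimates, to which the Morrey norm is applied
directly. From harmonic analysis we quote only the Calder\'on-Zygmund
theorem and the vector-valued maximal theorem. No estimates for parabolic
equations are quoted.
\end{abstract}

\maketitle

\section{Introduction}

Write the points of $\bR^{d+1}$ as $z=(t,x)$ with $t\in\bR$,
$x\in\bR^{d}$, and consider in $\bR^{d+1}$ the equation
\begin{equation}\label{eq}
\cL u-\lambda u=f,\qquad
\cL u=\partial_{t}u+a^{ij}D_{ij}u+b^{i}D_{i}u .
\end{equation}
Krylov \cite{K} showed that, for large $\lambda$, it is uniquely solvable
in the Morrey-Sobolev spaces built on the ``odd'' mixed norm
\begin{equation}\label{mixed}
\|g\|_{\sL_{q,p}}=\Big(\int_{\bR^{d}}\Big(\int_{\bR}|g|^{q}\,dt
\Big)^{p/q}dx\Big)^{1/p}.
\end{equation}
His assumptions require no regularity of $a$ in $t$ and allow $b$ to have
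singularities of order $1/|x|$. Our aim is to prove this theorem by a
short direct argument.

The proof in \cite{K} passes through several scales of spaces.
Estimates with Muckenhoupt weights and the extrapolation theorem of
\cite{DK} give solvability in mixed-norm Sobolev spaces and in unmixed
Morrey spaces. These two theories are then joined by means of interior
estimates, an iteration of Sobolev embeddings, and Poincar\'e's
inequality. The proof is completed with an extension lemma for BMO
coefficients, Agmon's method, interpolation inequalities, and a
Morrey-Sobolev embedding. The case $1<\beta<2$ of the Morrey exponent
was treated earlier in \cite{KE}. The closely related paper \cite{KN},
which also admits a singular zeroth-order coefficient, starts from the
mixed-norm theory of \cite{DK}, including boundary value problems in
cylinders. The recent elliptic results of Jung \cite{J} likewise start
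from a weighted theory for variable coefficients.

We need none of these intermediate results, for three reasons. First, we
scale to $\lambda=1$ and estimate the triple $(u,Du,D^{2}u)$ as a whole.
One computation bounds both its oscillation on small boxes and its size
on unit boxes. Larger boxes never occur, so that $a$ does not have to be
localized and no lower-order remainders appear. Second, the corresponding
sharp function controls the mixed Morrey norm itself. Hence the error from
freezing $a$ is absorbed only once, in the final space. Third, Hedberg's
bound for $|Du(z)|$ contains a free radius, and taking this radius
proportional to $1/|b(z)|$ disposes of the drift.

The individual devices are known. Freezing the coefficients in a sharp
function estimate is Krylov's method \cite{K07}, and the splitting in
Lemma \ref{osc} is the one used in Section 3 of \cite{K}. Unit boxes are
treated as in Goldberg's local BMO \cite{G}. Lemma \ref{max} is a version
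of the Chiarenza-Frasca theorem \cite{CF}. Sharp function inequalities in
Morrey and mixed Morrey spaces appear in \cite{ST} and \cite{No}. We prove
ours by Lerner's duality approach \cite{L}, with a stopping argument of
the kind used in \cite{F}. Inequality \eqref{hedberg} goes back to Hedberg
\cite{H} and Adams \cite{A}; see \cite{KA} for the parabolic setting. What
we contribute is the way these devices are combined.

We turn to notation. Put $|z|=\sqrt{|t|}+|x|$. Diameters are measured in
the metric $|z-z'|$. Let $B_{\rho}(x)$ be the open ball in $\bR^{d}$ with
center $x$ and radius $\rho$, and let $\bC_{\rho}$ be the family of
cylinders $C_{\rho}(t,x)=[t,t+\rho^{2})\times B_{\rho}(x)$ of radius
$\rho$. Note that
$$
\hat C_{\rho}(z):=C_{2\rho}(t-\rho^{2},x)\supset\{z':|z'-z|\leq\rho\}.
$$
The indicator of $\Gamma$ is $I_{\Gamma}$, and $\fint_{\Gamma}$ denotes the
mean over $\Gamma$. We set
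$$
\|g\|_{\sL_{q,p}(\Gamma)}=\|gI_{\Gamma}\|_{\sL_{q,p}},\qquad
\dashnorm g\|_{\sL_{q,p}(\Gamma)}
=\|g\|_{\sL_{q,p}(\Gamma)}/\|1\|_{\sL_{q,p}(\Gamma)},
$$
and similarly for $L_{r}=\sL_{r,r}$. The norm of a list of functions is
the sum of their norms. Derivatives are Sobolev derivatives, $D$ acts in
$x$, and
$$
Ju=(u,Du,D^{2}u).
$$
With the supremum taken over all cylinders containing $z$, define
$$
Mg(z)=\sup_{C\ni z}\fint_{C}|g|,\qquad M_{s}g=(M|g|^{s})^{1/s}.
$$

Apart from the method of continuity and the duality between $\sL_{q,p}$
and $\sL_{q',p'}$ (see \cite{BP}; $p',q'$ are the conjugate exponents), we
rely on two classical theorems.

\smallskip
(A) {\em If $p,q\in(1,\infty)$, then
$\|Mg\|_{\sL_{q,p}}\leq N(d,p,q)\|g\|_{\sL_{q,p}}$.}
\smallskip

Indeed, $Mg\leq M^{x}M^{t}g$, where $M^{t}$ and $M^{x}$ are the uncentered
Hardy-Littlewood operators in $t$ and in $x$. The operator $M^{t}$ is
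bounded in $L_{q}(\bR)$, and $M^{x}$ is bounded in
$L_{p}(\bR^{d};L_{q}(\bR))$ by the Fefferman-Stein maximal theorem
\cite{FS} (see \cite{B} for $L_{q}$ in place of $\ell_{q}$).

\smallskip
(B) (\cite[Ch.~I, \S5, Theorem 3]{S}) {\em Let $T$ be a linear operator in
$L_{2}(\bR^{d+1})$ of norm at most $N_{0}$ such that
$Tf(z)=\int K(z,z')f(z')\,dz'$ a.e.\ outside the support of any compactly
supported $f\in L_{2}$. Suppose that for all $z\ne z_{1}$
$$
\int_{|z'-z|\geq2|z_{1}-z|}|K(z',z_{1})-K(z',z)|\,dz'\leq N_{0}.
$$
Then $\|Tf\|_{L_{r}}\leq N(d,r,N_{0})\|f\|_{L_{r}}$ for $r\in(1,2)$ and
$f\in L_{2}\cap L_{r}$.}

\section{Main result}

Fix $p,q,\beta\in(1,\infty)$ and $\delta\in(0,1]$, and put
$$
\gamma=\frac{d}{p}+\frac{2}{q},\qquad\alpha=d+2+\beta-\gamma>0.
$$
For $R>0$ let
$$
\|g\|_{(R)}=\sup_{\rho\leq R}\,\sup_{C\in\bC_{\rho}}
\rho^{\beta}\dashnorm g\|_{\sL_{q,p}(C)}.
$$
The Morrey space $\E=\E_{q,p,\beta}$ is the Banach space with norm
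$\|g\|_{\E}=\|g\|_{(1)}$. The Morrey-Sobolev space
$\E^{1,2}=\E^{1,2}_{q,p,\beta}$ is the Banach space with norm
$\|Ju,\partial_{t}u\|_{\E}$.

Let $\bS_{\delta}$ consist of the symmetric $d\times d$ matrices with
spectrum in $[\delta,\delta^{-1}]$. The coefficients $a$ and $b$ in
\eqref{eq} are Borel functions with values in $\bS_{\delta}$ and
$\bR^{d}$, respectively. For a cylinder $C$ with base $B\subset\bR^{d}$
and any $t\in\bR$, let $\tilde a_{C}(t)=\fint_{B}a(t,x)\,dx\in\bS_{\delta}$.
Set
$$
a^{\#}_{R}=\sup_{\rho\leq R}\,\sup_{C\in\bC_{\rho}}
\fint_{C}|a-\tilde a_{C}|,\qquad
\bar b_{R}=\sup_{\rho\leq R}\,\sup_{C\in\bC_{\rho}}
\rho\dashnorm b\|_{\sL_{q\beta,p\beta}(C)}.
$$
In \cite{K} the second quantity is called $\bar b_{q\beta,p\beta,R}$.

\begin{theorem}\label{main}
There are constants $\hat a,\hat b>0$, $\hat\lambda\geq1$, and $N$,
depending only on $d,\delta,p,q,\beta$, with the following property.
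Suppose that $\rho_{a},\rho_{b}\in(0,1]$ and
$$
a^{\#}_{\rho_{a}}\leq\hat a,\qquad\bar b_{\rho_{b}}\leq\hat b,\qquad
\lambda\geq\max(\hat\lambda\rho_{a}^{-2},\rho_{b}^{-2}).
$$
Then every $u\in\E^{1,2}$ satisfies
\begin{equation}\label{est}
\|\lambda u,\sqrt{\lambda}Du,\partial_{t}u,D^{2}u\|_{\E}
\leq N\rho_{b}^{-\alpha}\|\cL u-\lambda u\|_{\E},
\end{equation}
and for every $f\in\E$ equation \eqref{eq} has exactly one solution in
$\E^{1,2}$.
\end{theorem}

Sections \ref{sec3} and \ref{sec4} deal with $b=0$, and Section
\ref{sec5} completes the proof.

\begin{remark}
Taking $\lambda_{0}=\hat\lambda\rho_{a}^{-2}$ and
$\lambda\geq\lambda_{0}\rho_{b}^{-2}$ gives Theorem 2.1 of \cite{K}. In
that theorem $\hat b$ and $N$ may also depend on $\rho_{a}$, and it is
assumed that $\beta\leq\gamma$.
\end{remark}

\begin{remark}
Since also $Mg\leq M^{t}M^{x}g$, assertion (A) holds for the opposite
order of integration in \eqref{mixed}. Nothing else in the proof depends
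on the order, so Theorem \ref{main} is true for both.
\end{remark}

From now on we fix numbers $r,s$, depending only on $p,q$, such that
$$
1<r<s<\min(p,q,2).
$$
All constants $N$ depend only on $d,\delta,p,q,\beta$. In particular, they
do not depend on the free parameters $R$ and $\kappa$ below.

\section{Main coefficients independent of $x$}\label{sec3}

In this section $a=a(t)$ and
$\cL^{0}u=\partial_{t}u+a^{ij}(t)D_{ij}u$. For $z=(t,x)$ and $z'=(t',x')$
write $\tau=t'-t$, $y=x-x'$, $A=\int_{t}^{t'}a(\sigma)\,d\sigma$. Define
$$
G(z,z')=e^{-\tau}(\det4\pi A)^{-1/2}e^{-(A^{-1}y,y)/4}\quad
\text{if }\tau>0,
$$
and $G(z,z')=0$ otherwise. Let $\cG f(z)=\int G(z,z')f(z')\,dz'$.

For $\tau>0$ the spectrum of $A$ lies in $[\delta\tau,\tau/\delta]$.
Therefore, for $0\leq k\leq4$ and $\nu=\delta/16$,
\begin{equation}\label{gauss}
|D^{k}G|\leq N\tau^{-(d+k)/2}e^{-\tau-\delta|y|^{2}/(8\tau)}
\leq N|z-z'|^{-d-k}e^{-\nu|z-z'|}.
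\end{equation}
The second inequality holds because
$|z-z'|=\sqrt{\tau}\,(1+|y|/\sqrt{\tau})\leq1+\tau+|y|^{2}/\tau$. For
$k=0,1$ the last bound in \eqref{gauss} is integrable. Hence $\cG$ is
bounded in $L_{1}$, $L_{r}$, and $L_{2}$. Moreover, if $f\in\E$, then the
integrals of $|f|$ over unit cylinders are bounded, so that $\cG|f|$ is
locally integrable and $D\cG f=\int DG\,f\,dz'$ a.e.

The Fourier transform of $G$ in $y$ is $e^{-\tau-(A\xi,\xi)}$, whence,
a.e.\ for $\tau>0$,
$$
\partial_{t}G=G-a^{ij}(t)D_{ij}G,\qquad
\partial_{t'}G=a^{ij}(t')D_{ij}G-G.
$$
Together with \eqref{gauss} this shows that $K=(G,DG,D^{2}G)$ is locally
Lipschitz for $z\ne z'$ and
\begin{equation}\label{size}
|K|+|D_{y}K|\leq N|z-z'|^{-d-3},\qquad
|\partial_{t}K|+|\partial_{t'}K|\leq N|z-z'|^{-d-4}.
\end{equation}
Here the exponential in \eqref{gauss} supplies the missing powers of
$|z-z'|$. Moving from $z$ to $z_{1}$ first in space and then in time, we
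find that, for $|z'-z|\geq2|z_{1}-z|>0$,
\begin{equation}\label{smooth}
|K(z_{1},z')-K(z,z')|+|K(z',z_{1})-K(z',z)|
\leq N\frac{|z_{1}-z|}{|z'-z|^{d+3}}.
\end{equation}

\begin{lemma}\label{model}
{\rm(i)} If $f\in L_{r}$, then $\|J\cG f\|_{L_{r}}\leq N\|f\|_{L_{r}}$.

{\rm(ii)} If $u\in\E^{1,2}$, then $u=\cG(u-\cL^{0}u)$.
\end{lemma}

Proof. (i) For $f\in L_{2}$ the Fourier transforms in $x$ satisfy
$$
|\widehat{\cG f}(t,\xi)|\leq\int_{0}^{\infty}
e^{-\delta(1+|\xi|^{2})\tau}|\hat f(t+\tau,\xi)|\,d\tau.
$$
By Minkowski's inequality,
$$
(1+|\xi|^{2})\|\widehat{\cG f}(\cdot,\xi)\|_{L_{2}(\bR)}
\leq\delta^{-1}\|\hat f(\cdot,\xi)\|_{L_{2}(\bR)}.
$$
By Plancherel's theorem $J\cG$ is bounded in $L_{2}$. Off the support of
$f$ it is given by the kernel $K$. In view of \eqref{smooth}, theorem (B)
applies to each of its components, and (i) follows by density.

(ii) For $u\in C^{\infty}_{0}$, integrate
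$\partial_{t'}\big(e^{-\tau-(A\xi,\xi)}\hat u(t',\xi)\big)$ over $t'>t$.
Mollification and the boundedness of $\cG$ in $L_{1}$ extend the formula to
compactly supported $u\in\E^{1,2}$. In general, apply it to
$u(z)\zeta(z/n)$, where $\zeta\in C^{\infty}_{0}$ equals one near the
origin, and let $n\to\infty$. Dominated convergence applies because
$\cG(|Ju|+|\partial_{t}u|)<\infty$ a.e. \qed
\medskip

A {\em box\/} of size $\ell=\ell(Q)\in\{2^{k}:k\in\mathbb{Z}\}$ is a set
$$
Q=[j_{0}\ell^{2},(j_{0}+1)\ell^{2})\times
\prod_{i=1}^{d}[j_{i}\ell,(j_{i}+1)\ell),\qquad j_{i}\in\mathbb{Z}.
$$
Its diameter is at most $2d\ell$. Any two boxes are disjoint or nested, and
$Q$ lies in exactly one box of size $2\ell$, called its parent. For a
locally integrable, possibly vector-valued $g$ set
$$
c_{Q}=\begin{cases}\fint_{Q}g&\text{if }\ell(Q)<1,\\
0&\text{if }\ell(Q)\geq1,\end{cases}\qquad
\omega_{Q}(g)=\fint_{Q}|g-c_{Q}|.
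$$
Then $\omega_{Q}$ is a seminorm and $\omega_{Q}(g)\leq2\fint_{Q}|g|$. Our
sharp function is
$$
Sg(z)=\sup\{\omega_{Q}(g):Q\ni z,\ \ell(Q)\leq1\}.
$$

\begin{lemma}\label{osc}
Let $u\in\E^{1,2}$, $F=u-\cL^{0}u$, and $\kappa\geq4d$. Let $Q$ be a box of
size $\ell\leq1$, $z\in Q$, and $C=\hat C_{\kappa\ell}(z)$. Then
$$
\omega_{Q}(Ju)\leq N\kappa^{d+2}\dashnorm F\|_{L_{r}(C)}
+N\kappa^{-1}MF(z).
$$
\end{lemma}

Proof. By Lemma \ref{model} we have $Ju=V+W$, where $V=J\cG(FI_{C})$ and
$W=J\cG(FI_{C^{c}})$, and
$$
\omega_{Q}(V)\leq2|Q|^{-1/r}\|V\|_{L_{r}}
\leq N\kappa^{(d+2)/r}\dashnorm F\|_{L_{r}(C)}.
$$
If $z_{1}\in Q$ and $z'\notin C$, then $|z'-z|>\kappa\ell\geq2|z_{1}-z|$.
Hence $W(z_{1})=\int_{C^{c}}K(z_{1},z')F(z')\,dz'$, and \eqref{size} and
\eqref{smooth} give
\begin{align*}
|W(z)|+\ell^{-1}|W(z_{1})-W(z)|
&\leq N\int_{|z'-z|>\kappa\ell}\frac{|F(z')|}{|z'-z|^{d+3}}\,dz'\\
&\leq N\sum_{k\geq1}\frac{1}{2^{k}\kappa\ell}
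\fint_{\hat C_{2^{k}\kappa\ell}(z)}|F|\leq\frac{N}{\kappa\ell}MF(z).
\end{align*}
For $\ell<1$ we use $\omega_{Q}(W)\leq2\sup_{Q}|W-W(z)|$. For $\ell=1$ we
use $\omega_{Q}(W)\leq|W(z)|+\sup_{Q}|W-W(z)|$. In both cases
$\omega_{Q}(W)\leq N\kappa^{-1}MF(z)$. \qed

\section{Variable main coefficients and Morrey norms}\label{sec4}

For $\rho\geq R$, a cylinder of radius $\rho$ can be covered by
$N(\rho/R)^{d+2}$ cylinders of radius $R$. Also,
$\|1\|_{\sL_{q,p}(C)}=|B_{1}(0)|^{1/p}\rho^{\gamma}$ for $C\in\bC_{\rho}$.
These facts, H\"older's inequality, and the triangle inequality yield
\begin{align}
\dashnorm g\|_{L_{s}(C)}&\leq N(\rho\wedge R)^{-\beta}\|g\|_{(R)}
&&\text{if }C\in\bC_{\rho},\ \rho>0,\label{mean}\\
\|g\|_{\sL_{q,p}(\Gamma)}&\leq N\rho^{\gamma-\beta}\|g\|_{(R)}
&&\text{if }\operatorname{diam}\Gamma\leq9d\rho,\ \rho\leq R,\label{set}\\
\|g\|_{(R)}\leq\|g\|_{(R')}&\leq N(R'/R)^{\alpha}\|g\|_{(R)}
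&&\text{if }R\leq R'.\label{radii}
\end{align}
In particular, each $\|\cdot\|_{(R)}$ is an equivalent norm in $\E$.

\begin{lemma}\label{max}
For $R>0$ we have $\|Mg\|_{(R)}\leq\|M_{s}g\|_{(R)}\leq N\|g\|_{(R)}$.
\end{lemma}

Proof. The first inequality follows from $Mg\leq M_{s}g$. Let
$C\in\bC_{\rho}$, $\rho\leq R$. The cylinders of radius at most $\rho$ that
meet $C$ lie in a closed set $\Gamma$ of diameter at most $9\rho$. To
larger cylinders we apply \eqref{mean}. Thus
$$
M_{s}g\leq M_{s}(gI_{\Gamma})+N\rho^{-\beta}\|g\|_{(R)}\quad\text{on }C.
$$
Now (A), with exponents $q/s,p/s$, and \eqref{set} give
$\|M_{s}g\|_{\sL_{q,p}(C)}\leq N\rho^{\gamma-\beta}\|g\|_{(R)}$. \qed

\begin{lemma}\label{sharp}
For $R\geq1$ and locally integrable $g$ we have
$\|g\|_{(R)}\leq N\|Sg\|_{(R)}$.
\end{lemma}

Proof. Fix a bounded measurable $h\geq0$. We first show that, for every box
$Q$,
\begin{equation}\label{dual}
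\Phi(Q):=\int_{Q}|g-c_{Q}|\,h\leq N\int_{Q}Sg\,Mh.
\end{equation}
A box of size greater than one splits into unit boxes, so we may assume
that $\ell(Q)\leq1$. Put $\omega=\omega_{Q}(g)$. Let $Q_{j}$ be the maximal
boxes in $Q$ on which the mean of $|g-c_{Q}|$ exceeds $2\omega$, and let
$E_{Q}=Q\setminus\bigcup_{j}Q_{j}$. The $Q_{j}$ are disjoint and strictly
smaller than $Q$, and $|E_{Q}|\geq|Q|/2$. By Lebesgue's differentiation
theorem, $|g-c_{Q}|\leq2\omega$ a.e.\ on $E_{Q}$. By maximality,
$|c_{Q_{j}}-c_{Q}|\leq\fint_{Q_{j}}|g-c_{Q}|\leq2^{d+3}\omega$. Since
$\omega\leq Sg$ and $\fint_{Q}h\leq NMh$ on $Q$, we get
$$
\Phi(Q)\leq2^{d+3}\omega\int_{Q}h+\sum_{j}\Phi(Q_{j})
\leq N\int_{E_{Q}}Sg\,Mh+\sum_{j}\Phi(Q_{j}).
$$
Apply the same inequality to each $Q_{j}$, and continue. The sets
$E_{Q},E_{Q_{j}},\dots$ that arise are disjoint. The boxes left after $n$
steps fill a set $\Omega_{n}$ of measure at most $2^{-n}|Q|$, and they
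contribute at most $2\sup h\int_{\Omega_{n}}|g|$, which tends to zero.
This proves \eqref{dual}.

By H\"older's inequality and (A), the right-hand side of \eqref{dual} is at
most $N\|Sg\|_{\sL_{q,p}(Q)}\|h\|_{\sL_{q',p'}}$. Hence, by duality and
\eqref{set}, for $\ell=\ell(Q)\leq R$,
\begin{equation}\label{local}
\dashnorm g-c_{Q}\|_{\sL_{q,p}(Q)}\leq N\dashnorm Sg\|_{\sL_{q,p}(Q)}
\leq N\ell^{-\beta}\|Sg\|_{(R)}.
\end{equation}
If $\ell<1$, the parent $P$ of $Q$ has size at most $1\leq R$, and
\eqref{local} for $P$ gives
$$
|c_{Q}-c_{P}|\leq2^{d+2}\fint_{P}|g-c_{P}|\leq N\ell^{-\beta}\|Sg\|_{(R)}.
$$
We add these inequalities along the ancestors of $Q$ up to the unit box,
whose constant is zero. The sum is geometric, so
$|c_{Q}|\leq N\ell^{-\beta}\|Sg\|_{(R)}$. Consequently
$\dashnorm g\|_{\sL_{q,p}(Q)}\leq N\ell^{-\beta}\|Sg\|_{(R)}$ for all boxes
of size $\ell\leq R$. It remains to cover a cylinder of radius $\rho\leq R$
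by $N$ boxes of size $\ell\in(\rho/2,\rho]$. \qed
\medskip

Now let $a=a(t,x)$ and $\cL_{0}u=\partial_{t}u+a^{ij}D_{ij}u$.

\begin{theorem}\label{nodrift}
There are $\kappa\geq4d$ and $\hat a>0$, depending only on
$d,\delta,p,q,\beta$, such that, if $a^{\#}_{2\kappa}\leq\hat a$, then for
all $R\geq1$ and $u\in\E^{1,2}$
$$
\|Ju,\partial_{t}u\|_{(R)}\leq N\|\cL_{0}u-u\|_{(R)}.
$$
\end{theorem}

Proof. For the moment let $\kappa\geq4d$ and $\hat a$ be arbitrary, with
$a^{\#}_{2\kappa}\leq\hat a$. Put $f=\cL_{0}u-u$. Take $Q,z,C$ as in Lemma
\ref{osc} and apply that lemma with the coefficients $\tilde a_{C}(t)$, for
which
$$
F=(a^{ij}-\tilde a^{ij}_{C})D_{ij}u-f.
$$
Define $m$ by $1/m=1/r-1/s$. The radius of $C$ is at most $2\kappa$, and
$|a-\tilde a_{C}|\leq N$, so that
$\fint_{C}|a-\tilde a_{C}|^{m}\leq N\hat a$. By H\"older's inequality,
\begin{align*}
\dashnorm F\|_{L_{r}(C)}&\leq M_{s}f(z)+N\hat a^{1/m}M_{s}(Ju)(z),\\
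MF(z)&\leq M_{s}f(z)+NM_{s}(Ju)(z).
\end{align*}
The right-hand sides do not involve $Q$. Therefore
$$
S(Ju)\leq N\kappa^{d+2}M_{s}f
+N(\kappa^{d+2}\hat a^{1/m}+\kappa^{-1})M_{s}(Ju),
$$
and Lemmas \ref{sharp} and \ref{max} give
$$
\|Ju\|_{(R)}\leq N_{1}\kappa^{d+2}\|f\|_{(R)}
+N_{1}(\kappa^{d+2}\hat a^{1/m}+\kappa^{-1})\|Ju\|_{(R)}
$$
with $N_{1}=N_{1}(d,\delta,p,q,\beta)$. Choose $\kappa=4\max(d,N_{1})$ and
$\hat a=(4N_{1}\kappa^{d+2})^{-m}$. The last term is then at most half of
the left-hand side, which is finite. This bounds $Ju$, and
$\partial_{t}u=f+u-a^{ij}D_{ij}u$. \qed

\section{The drift and the proof of Theorem \ref{main}}\label{sec5}

In this section $\cG$ corresponds to the unit matrix $a$. It is then the
convolution with an integrable function.

\begin{lemma}\label{drift}
If $R\geq1$, $\bar b_{R}<\infty$, and $u\in\E^{1,2}$, then
$$
\|b^{i}D_{i}u\|_{(R)}\leq N\bar b_{R}\|Ju,\partial_{t}u\|_{(R)}.
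$$
\end{lemma}

Proof. We may assume that $\bar b_{R}>0$. Let $F=u-\partial_{t}u-\Delta u$.
By Lemma \ref{model}\,(ii) and \eqref{gauss}, for almost every $z$ we have,
for all $\rho>0$ and with $\rho_{k}=2^{k}\rho$,
$$
|Du(z)|\leq N\int\frac{e^{-\nu|z-z'|}}{|z-z'|^{d+1}}|F(z')|\,dz'
\leq N\sum_{k\in\mathbb{Z}}\rho_{k}e^{-\nu\rho_{k}/2}
\fint_{\hat C_{\rho_{k}}(z)}|F|.
$$
For $k\leq0$ we bound the mean by $MF(z)$. For $k>0$, using \eqref{mean}
and $R\geq1$, we bound it by
$$
N(\rho_{k}\wedge1)^{-\beta}\|F\|_{(R)}
\leq N\rho_{k}^{-\beta}e^{\nu\rho_{k}/2}\|F\|_{(R)}.
$$
Since $\beta>1$, summation gives
\begin{equation}\label{hedberg}
|Du(z)|\leq N\rho MF(z)+N\rho^{1-\beta}\|F\|_{(R)}.
\end{equation}
Where $b(z)\ne0$, take $\rho=\bar b_{R}/|b(z)|$. Then
$$
|b|\,|Du|\leq N\bar b_{R}MF
+N\bar b_{R}^{\,1-\beta}\,|b|^{\beta}\,\|F\|_{(R)}\quad\text{a.e.}
$$
By definition, $\|\,|b|^{\beta}\|_{(R)}=\bar b_{R}^{\,\beta}$. The assertion
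now follows from Lemma \ref{max}. \qed

\begin{theorem}\label{unit}
Take $\kappa$ and $\hat a$ from Theorem \ref{nodrift}. There is
$\hat b=\hat b(d,\delta,p,q,\beta)>0$ such that, if $R\geq1$,
$a^{\#}_{2\kappa}\leq\hat a$, and $\bar b_{R}\leq\hat b$, then $\cL-1$ maps
$\E^{1,2}$ bijectively onto $\E$ and
\begin{equation}\label{apriori}
\|Ju,\partial_{t}u\|_{(R)}\leq N\|\cL u-u\|_{(R)},\qquad u\in\E^{1,2}.
\end{equation}
\end{theorem}

Proof. By Lemma \ref{drift} the operator $\cL:\E^{1,2}\to\E$ is bounded.
That lemma and Theorem \ref{nodrift} give
$$
\|Ju,\partial_{t}u\|_{(R)}\leq N\|\cL u-u\|_{(R)}
+N_{2}\bar b_{R}\|Ju,\partial_{t}u\|_{(R)}.
$$
So \eqref{apriori} holds with $\hat b=1/(2N_{2})$, and $\cL-1$ is
injective.

The operators $\theta\cL+(1-\theta)(\partial_{t}+\Delta)$,
$\theta\in[0,1]$, satisfy the same assumptions. By the method of continuity
it suffices to solve $\partial_{t}u+\Delta u-u=f$ in $\E^{1,2}$ for
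$f\in\E$. Put $u=-\cG f$, and let $u_{n}$ and $f_{n}$ be the standard
mollifications of $u$ and $f$. Then $u_{n}=-\cG f_{n}$. Both $f_{n}$ and
$u_{n}$ are bounded together with each of their derivatives, and so belong
to $\E^{1,2}$. Lemma \ref{model}\,(ii), applied to $f_{n}$, shows that
$\partial_{t}u_{n}+\Delta u_{n}-u_{n}=f_{n}$. By Minkowski's inequality
$\|f_{n}\|_{\E}\leq\|f\|_{\E}$, so by Theorem \ref{nodrift} the $u_{n}$ are
bounded in $\E^{1,2}$. They converge to $u$ locally in $L_{1}$. Weak
compactness in the reflexive spaces $\sL_{q,p}(C)$ and weak lower
semicontinuity of their norms imply that $u\in\E^{1,2}$ and that $u$ solves
the equation. \qed
\medskip

{\bf Proof of Theorem \ref{main}}. Take $\kappa,\hat a,\hat b$ as above and
$\hat\lambda=4\kappa^{2}$. Put $\mu=\lambda^{-1/2}$ and $R=\rho_{b}/\mu$.
The assumption on $\lambda$ says that $R\geq1$ and
$2\kappa\mu\leq\rho_{a}$. Write $g^{*}(t,x)=g(\mu^{2}t,\mu x)$. Then
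$$
\|g^{*}\|_{(R)}=\mu^{-\beta}\|g\|_{(\rho_{b})},\qquad
(a^{*})^{\#}_{2\kappa}=a^{\#}_{2\kappa\mu}\leq\hat a,\qquad
\overline{(\mu b^{*})}_{R}=\bar b_{\rho_{b}}\leq\hat b .
$$
By \eqref{radii}, the map $g\mapsto g^{*}$ is a bijection of $\E$ and of
$\E^{1,2}$. Let $\cL'$ be the operator with coefficients $a^{*}$ and
$\mu b^{*}$. For $v=\lambda u^{*}$ we have
$$
\cL'v-v=(\cL u-\lambda u)^{*},\qquad
(Jv,\partial_{t}v)=(\lambda u,\sqrt{\lambda}Du,D^{2}u,\partial_{t}u)^{*}.
$$
Theorem \ref{unit}, applied to $\cL'$, therefore gives the unique
solvability of \eqref{eq} and the estimate
$$
\|\lambda u,\sqrt{\lambda}Du,\partial_{t}u,D^{2}u\|_{(\rho_{b})}
\leq N\|\cL u-\lambda u\|_{(\rho_{b})}.
$$
Using \eqref{radii} with the radii $\rho_{b}$ and $1$ on both sides, we
obtain \eqref{est}. \qed

\end{document}
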